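\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Optimal partial Schauder estimates]{Optimal partial Schauder estimates for elliptic equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study regularity in a group of variables $x'$ for non-divergence form elliptic equations whose coefficients and data are H\"older continuous in $x'$ and only measurable in the other $m$ variables. No bound on the Hessian is assumed. We find the optimal exponent when $m=2$, and for every $m$ when one block of the coefficients does not depend on $x'$. Without this restriction and for $m\ge3$, even smoothness in $x'$ gives no H\"older exponent independent of the ellipticity constant.
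\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the uniformly elliptic equation
\[
Lu:=a^{ij}(x)D_{ij}u=f
\]
when $a^{ij}$ and $f$ are H\"older continuous in some of the variables and only measurable in the others. Our goal is to decide how smooth $u$ must be in the first group of variables.

We begin with some notation. Write $x=(x',x'')\in\bR^q\times\bR^m$, where $q,m\ge1$ and $d=q+m$. Let $B_r'$ and $B_r''$ denote balls in the two factors, and let $C_r(x)=B_r'(x')\times B_r''(x'')$ and $C_r=C_r(0)$. Fix $\delta\in(0,1)$. We set $|u|_{0;\Omega}=\sup_\Omega|u|$ and
\[
[u]_{x',\delta;\Omega}=\sup_{\substack{(x',x''),\,(y',x'')\in\Omega\\ x'\ne y'}}\frac{|u(x',x'')-u(y',x'')|}{|x'-y'|^\delta}.
\]
For a non-integer $\beta>0$, let $|u|_{x',\beta;\Omega}$ be the supremum over $x''$ of the $C^\beta$ norm of $u(\cdot,x'')$. We split the symmetric coefficient matrix into blocks,
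\[
a=\begin{pmatrix}a'&b\\ b^T&a''\end{pmatrix},
\]
where $a'$ is $q\times q$ and $a''$ is $m\times m$.

The main theorem of Dong and Kim \cite{DK1} states that
\begin{equation}\tag{$*$}\label{old}
[D^2_{x'}u]_{x',\delta;\bR^d}\le N[f]_{x',\delta;\bR^d}
\end{equation}
for bounded solutions, provided that $a$ is continuous and \emph{independent} of $x'$. When $[a]_{x',\delta}\le K$, they obtain \eqref{old} with the extra term $NK|D^2u|_0$, which the equation does not control. The natural counterpart of Schauder's theorem would be the estimate
\begin{equation}\tag{$\dagger$}\label{PS}
|u|_{x',\beta;C_{1/2}}\le N\big(|u|_{0;C_1}+|f|_{0;C_1}+[f]_{x',\delta;C_1}\big)
\end{equation}
with $\beta=2+\delta$, where $N$ depends on the coefficients only through $K$ and the ellipticity constant $\nu$. We show that this is false in general for every $m\ge2$, and we find what is true instead. The supremum of the admissible $\beta$ is as follows:
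\[
\begin{array}{l|ccc}
\text{blocks that may depend on }x' & m=1 & m=2 & m\ge3\\ \hline
a' & 2+\delta & 2+\delta & 2+\delta\\
a',\ b & 2+\delta & 2+\delta & 1+\delta+\alpha_m(\mu)\\
a',\ b,\ a'' & 2+\delta & 1+\delta+\gamma(\mu) & \text{tends to $0$ with $\nu$}
\end{array}
\]
Here $\mu>\nu$ is the ellipticity constant of $a''$, $\alpha_m(\mu)$ is the best Krylov--Safonov exponent in $\bR^m$, and $\gamma(\mu)$ is the best H\"older exponent for gradients of solutions in the plane. The last entry persists when any given number of $x'$-derivatives of $a$ are as small as we please.

Estimates of this kind go back to Fife \cite{Fife}. Tian and Wang \cite{TW} obtained results related to \eqref{old}, and Dong \cite{Dong} settled the case $m=1$. Jin, Li, and Wang \cite{JLW} allowed continuous coefficients to depend on $x'$, with a loss in the H\"older exponent. The closest earlier work is the second paper of Dong and Kim \cite{DK2}. It removes the continuity assumption from \eqref{old} and sharpens \cite{JLW}. For coefficients that are $C^\delta$ in $x'$ and measurable in $x''$, it bounds a H\"older norm of $D^2_{x'}u$ in terms of $\|D^2u\|_{L_p}$ with $p>d/\delta$. When $m\ge2$, no a priori bound on this last norm is available.

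Our estimates need no such hypothesis. The first column of the table is due to \cite{Dong}, and the first row is a simple perturbation of \cite{DK1,DK2}. To our knowledge the other four entries are new. For the estimates we integrate in $x'$ and use the maximum principle in $x''$. This is related to an argument of Dong and Krylov \cite{DKr}, who apply the maximum principle to a partial Fourier transform. We combine it with the dyadic decomposition of Wang \cite{Wang}. For the last entry we use iterated laminates. Oscillations on many scales underlie the non-uniqueness examples of Nadirashvili \cite{Na} and Safonov \cite{Sa2}. Recently Le, Sun, and Tran \cite{LST} used a cycle of laminations in three directions to amplify a Hessian and disprove $W^1_1$ estimates. Our cycle amplifies the dependence of the coefficients on $x'$.

The results are stated in Sect.~\ref{sec:m}. We prove the estimates in Sect.~\ref{sec:e} and their optimality in Sect.~\ref{sec:o}. Sect.~\ref{sec:l} treats general coefficients with $m\ge3$.

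\section{Main Results}\label{sec:m}

A symmetric matrix-valued function is \emph{$\nu$-elliptic} if its eigenvalues lie in $[\nu,\nu^{-1}]$. We write $A:B=A^{ij}B^{ij}$ and $|A|^2=A:A$. A strong solution is a function in $W^2_{d,loc}$ that satisfies the equation a.e.

Let $\alpha_m(\mu)$ be the supremum of those $\sigma\in(0,1)$ for which
\[
[h]_{\sigma;B''_{1/2}}\le N(m,\mu,\sigma)\,|h|_{0;B_1''}
\]
holds for all smooth solutions of $a'':D^2h=0$ in $B_1''\subset\bR^m$ with smooth $\mu$-elliptic $a''$. Here $[\,\cdot\,]_\sigma$ is the usual H\"older semi-norm. Define $\gamma(\mu)$ in the same way, with $m=2$ and with $[Dh]_{\sigma;B''_{1/2}}$ on the left. Both numbers are positive; see \cite[Chapters 9 and 12]{GT}, and \cite{BK} for bounds on $\gamma$.

\begin{theorem}\label{thm1}
Let $0<\nu\le\mu\le1$. Assume that $a$ is measurable and $\nu$-elliptic in $C_1$, that $a''$ is $\mu$-elliptic, and that $[a]_{x',\delta;C_1}\le K$. Let $u$ be a bounded strong solution of $Lu=f$ in $C_1$. Then \eqref{PS} holds with $N=N(d,q,\nu,\mu,\delta,\beta,K)$ in each of the following cases:
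\begin{enumerate}
\item[(a)] $a''$ and $b$ are independent of $x'$, and $\beta=2+\delta$;
\item[(b)] $a''$ is independent of $x'$, $m\le2$, and $\beta=2+\delta$;
\item[(c)] $a''$ is independent of $x'$, and $\beta<1+\delta+\alpha_m(\mu)$;
\item[(d)] $m=2$ and $\beta<1+\delta+\gamma(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
To recover \eqref{old}, apply (a) with $K=0$ to $u(Rx)$ and let $R\to\infty$. If $m=1$, division by $a^{dd}$ reduces the general equation to (b).
\end{remark}

The exponents in (c) and (d) cannot be raised.

\begin{theorem}\label{thm2}
Let $0<\nu<\mu<1$ and $K>0$, and let $\beta\in(1+\delta,2+\delta)$ be a non-integer. Consider bounded strong solutions of $Lu=0$ in $C_1$, with $a$ as in Theorem~\ref{thm1}.
\begin{enumerate}
\item[(i)] If \eqref{PS} holds with one constant $N$ whenever $a''$ is independent of $x'$, then $\beta\le1+\delta+\alpha_m(\mu)$.
\item[(ii)] If $m=2$ and \eqref{PS} holds with one constant $N$ for all such $a$, then $\beta\le1+\delta+\gamma(\mu)$.
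\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:zero}
Safonov \cite{Sa1} proved that $\alpha_m(\mu)\to0$ as $\mu\to0$ when $m\ge3$. Also $\gamma(\mu)\to0$. Indeed, the planar $W^2_2$ function $h=r^{1+\sigma}\sin2\theta$ solves
\[
(3-\sigma)h_{rr}+\sigma(1+\sigma)(r^{-1}h_r+r^{-2}h_{\theta\theta})=0,
\]
and it is a uniform limit of smooth solutions by \eqref{approx} below. Thus, in (d) and in (c) with $m\ge3$, the best exponent that is independent of the ellipticity is $1+\delta$.
\end{remark}

When $m\ge3$ and $a''$ may depend on $x'$, solutions of equations that are very smooth in $x'$ approximate solutions of arbitrary equations.

\begin{theorem}\label{thm3}
Let $m\ge3$ and $\nu\in(0,1]$. There is $\nu_*=\nu_*(d,q,\nu)>0$ with the following property. Let $u$ be a strong solution of $A:D^2u=0$ in $C_2$, where $A$ is measurable and $\nu$-elliptic. Then for every $k\ge1$ and $\epsilon>0$ there are a smooth $\nu_*$-elliptic matrix $a$ and a smooth function $v$ in $C_1$ such that
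\[
a:D^2v=0,\qquad |v-u|_{0;C_1}\le\epsilon,\qquad |D^j_{x'}a|_{0;C_1}\le\epsilon\quad(1\le j\le k).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $m\ge3$ and $\beta\in(0,1)$. There are $\nu_*>0$, smooth $\nu_*$-elliptic matrices $a_n$, and smooth solutions of $a_n:D^2u_n=0$ in $C_1$ such that $|u_n|\le1$,
\[
|D^j_{x'}a_n|_{0;C_1}\to0\ \text{ for every }j\ge1,\qquad [u_n]_{x',\beta;C_{1/2}}\to\infty.
\]
\end{corollary}

\begin{remark}
For continuous coefficients, \cite{DK2} gives every $\beta<2+\delta$, with a constant that depends on the modulus of continuity. Example~\ref{ex} shows that $\beta=2+\delta$ fails for $m\ge2$, even if $a$ is $C^\delta$ in all variables.
\end{remark}

\begin{remark}
We do not decide whether the endpoint exponents in (c) and (d) are attained, nor do we compute the last entry of the table for a given $\nu$. Divergence form and parabolic equations are not considered here.
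\end{remark}

\section{The proofs: Estimates}\label{sec:e}

We first reduce Theorem~\ref{thm1} to smooth data. Let $C$ be a cylinder and let $u\in W^2_d(C)$ solve $Lu=f$. Suppose that $a_n$ are smooth and $\nu$-elliptic with $a_n\to a$ a.e., and that $f_n$ are smooth with $f_n\to f$ in $L_d(C)$. Solve $a_n:D^2u_n=f_n$ in $C$ with $u_n=u$ on $\partial C$. Aleksandrov's estimate \cite[Theorem 9.1]{GT} gives
\begin{equation}\label{approx}
|u_n-u|_{0;C}\le N\|f_n-a_n:D^2u\|_{L_d(C)}\to0.
\end{equation}
Mollification preserves all hypotheses of the theorem. By scaling and covering, we may therefore assume that $a$, $f$, and $u$ are smooth in $\overline C_1$. In case (b) we may take $m=2$, by adding a dummy variable. In cases (c) and (d) we may take $\beta>1+\delta$.

Fix $x_0\in C_1$. Balls and cylinders are centered at $x_0$ unless another center is shown. Put
\[
a_0=a(x_0',x''),\qquad L_0=a_0:D^2,\qquad L_0''=a_0'':D^2_{x''}.
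\]
We use two known estimates for operators with coefficients independent of $x'$. First, if $L_0v=0$ in $C_1$, then
\begin{equation}\label{smooth}
|D^k_{x'}v|_{0;C_{3/4}}\le N(k)\|v\|_{L_2(C_1)},\qquad k\ge0;
\end{equation}
see \cite[Sect.~3]{DK1} and \cite[Theorem 9.20]{GT}. Second, let $m=2$. Dong and Krylov \cite[Sect.~2]{DKr} proved that there is $p=p(\nu)>2$ such that $\|D^2v\|_{L_s(\bR^d)}\le N\|L_0v\|_{L_s(\bR^d)}$ for $s\in\{2,p\}$ and $v\in C_c^\infty(\bR^d)$. The usual cut-off argument then gives
\begin{equation}\label{DKr}
\|v\|_{W^2_s(C_r)}\le N(r,R)\big(\|L_0v\|_{L_s(C_R)}+\|v\|_{L_s(C_R)}\big),\qquad r<R.
\end{equation}
This also holds in the plane, that is, for $q=0$.

Let $G_r$ be the Green operator of $-L_0''$ in $B_r''$ with zero boundary values. It is positive, it increases with $r$, and $G_r1\le Nr^2$. Suppose that $0\le\phi\in C^2(B_r'')\cap C(\overline{B_r''})$ and $L_0''\phi\ge F_1-F_2$, where $F_1,F_2\ge0$ and $F_2$ is bounded. The maximum principle, applied with truncations of $F_1$, gives
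\begin{equation}\label{mp}
\phi+G_rF_1\le G_rF_2+\sup_{\partial B_r''}\phi.
\end{equation}
For a function $g$ on $C_r$, set
\[
\av g_r(x'')=\Big(\fint_{B_r'}|g(x',x'')|^2\,dx'\Big)^{1/2}.
\]
Suprema of functions of $x''$ are taken over the corresponding ball $B_r''$.

Let $z$ be smooth in $\overline{B_r'}\times B_r''$ and vanish on $\partial B_r'\times B_r''$. Integrate the identity $\frac12L_0(z^2)=zL_0z+a_0Dz\cdot Dz$ over $B_r'$. Since $a_0$ is independent of $x'$, the terms of $L_0(z^2)$ that contain an $x'$-derivative integrate to zero. Thus
\begin{equation}\label{id}
\frac12L_0''\int z^2\,dx'=\int(zL_0z+a_0Dz\cdot Dz)\,dx'.
\end{equation}
For $z=\eta V$ with $\eta\in C_c^\infty(B_r')$, Young's inequality turns this into
\begin{equation}\label{cut}
\frac12L_0''\int\eta^2V^2\,dx'\ge\int\Big(\eta^2VL_0V+\frac\nu2\eta^2|DV|^2-N(|D\eta|^2+|\eta D^2\eta|)V^2\Big)dx'.
\end{equation}
Take $\eta\in C_c^\infty(B'_{2\rho})$ equal to $1$ on $B_\rho'$, subtract a constant from $V$, and use \eqref{mp} in $B''_\rho$. We obtain a Caccioppoli inequality:
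\begin{equation}\label{cacc}
L_0V=0\ \text{ in }C_{2\rho}\quad\Longrightarrow\quad G_\rho\av{DV}_\rho^2\le N\big(\osc_{C_{2\rho}}V\big)^2.
\end{equation}

We treat the four cases together. Let $\sigma=\beta-1-\delta\in(0,1]$, and let $\cD u$ denote $D^2_{x'}u$ in case (a), $DD_{x'}u$ in cases (b) and (c), and $D^2u$ in case (d). Then
\begin{equation}\label{freeze}
|(a_0-a):D^2u|\le NKr^\delta|\cD u|\quad\text{in }C_r.
\end{equation}
Define the norm $\|g\|_r=\|g\|_{x_0,r}$ by
\[
\|g\|_r=r^{-1}\sup\big(G_r\av g_r^2\big)^{1/2}\ \text{ in (a)--(c)},\qquad
\|g\|_r=\Big(\fint_{C_r}|g|^2\Big)^{1/2}\ \text{ in (d)}.
\]
It is monotone in $|g|$. Moreover, $\|g\|_r\le N|g|_{0;C_r}$, and $\|g\|_\rho\le(r/\rho)^d\|g\|_r$ for $\rho\le r$.

\begin{lemma}\label{lem:norm}
Let $g$ be bounded and continuous in $C_{2r}$.
\begin{enumerate}
\item[(i)] $\sup G_r\av g_r\le Nr^2\|g\|_r$.
\item[(ii)] If $r/16\le\rho\le r$, then $\|g\|_{x_0,r}\le N\sup_{y\in C_r}\|g\|_{y,\rho}$.
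\end{enumerate}
\end{lemma}

\begin{proof}
In cases (a)--(c), assertion (i) is the Cauchy--Schwarz inequality for the positive operator $G_r$. In case (d) it is Aleksandrov's estimate in the plane.

Assertion (ii) is clear in case (d). In the other cases $L_0''$ does not depend on the center. Take $x_0=0$ and cover $B_r'$ by $N$ balls $B_\rho'(y')$ with $y'\in B_r'$. For one of them, let $\varphi=\int_{B'_\rho(y')}|g|^2dx'$. For $y\in B_r''$, let $\psi_y$ solve $-L_0''\psi_y=\varphi$ in $B''_\rho(y)$ with zero boundary values. It suffices to show that if $S>0$ and $\psi_y\le S$ for all $y$, then $G_r\varphi\le NS$.

Put $\lambda=2S/\rho^2$, and let $y$ be a maximum point of $\Theta=G_r\varphi+\lambda|x''|^2$ in $\overline{B_r''}$. If $y\in\partial B_r''$, then $\Theta\le\lambda r^2$. Otherwise consider $H=\Theta-\psi_y-\lambda|x''-y|^2$, which satisfies $L_0''H=0$ in $B_r''\cap B_\rho''(y)$. We have $H\le\Theta(y)-2S$ on $\partial B_\rho''(y)$ and $H\le\lambda r^2$ on $\partial B_r''$, while $H(y)\ge\Theta(y)-S$. The maximum principle forces $\Theta(y)\le S+\lambda r^2\le NS$.
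\end{proof}

\begin{lemma}\label{lem:dir}
Let $g$ be smooth in $\overline C_r$, and let $w$ solve $L_0w=g$ in $C_r$ with $w=0$ on $\partial C_r$. Then
\[
\sup\av w_r+r^2\|\cD w\|_{r/2}\le Nr^2\|g\|_r.
\]
\end{lemma}

\begin{proof}
Let $r=1$. The solution is continuous in $\overline C_1$ and smooth away from the edge $\partial B_1'\times\partial B_1''$. By \eqref{id}, \eqref{mp}, and Lemma~\ref{lem:norm}(i),
\[
\tfrac12\av w_1^2+\nu G_1\av{Dw}_1^2\le G_1\big(\av w_1\av g_1\big)\le N\|g\|_1\sup\av w_1.
\]
Hence
\begin{equation}\label{energy}
\sup\av w_1^2+\sup G_1\av{Dw}_1^2\le N\|g\|_1^2.
\end{equation}
In case (d), the lemma now follows from \eqref{DKr} with $s=2$.

In the other cases, apply \eqref{cut} to $V=D_iw$, $i\le q$, with $\eta=1$ on $B'_{1/2}$. Here $L_0V=D_ig$, and $V=0$ on $B_1'\times\partial B_1''$. We integrate the term $\eta^2VD_ig$ by parts in $x^i$ and find
\[
\frac12L_0''\int\eta^2V^2\,dx'\ge\frac\nu4\int\eta^2|DV|^2\,dx'-N\int_{\operatorname{supp}\eta}(g^2+V^2)\,dx'.
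\]
Now \eqref{mp} and \eqref{energy} give $\|DV\|_{1/2}\le N\|g\|_1$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $v$ be a smooth solution of $L_0v=F(x'')$ in $C_r$, and put $E=\sup\av v_r+r^2\sup|F|$. Then
\[
|D^3_{x'}v|_{0;C_{r/2}}\le Nr^{-3}E,\qquad \rho^{1-\sigma}\|\cD v\|_\rho\le Nr^{-1-\sigma}E\quad(\rho\le r/8).
\]
\end{lemma}

\begin{proof}
Let $x_0=0$ and $r=E=1$. Since $L_0(v+G_1F)=0$, \eqref{smooth} gives $|D^k_{x'}v|\le N(k)$ in $C_{3/4}$ for all $k\ge0$. This proves the first estimate, and the second in case (a). Note that $L_0D^k_{x'}v=0$ for $k\ge1$.

\emph{Case} (b). By \eqref{DKr}, the functions $D^k_{x'}v$, $1\le k\le q+1$, are bounded in $W^2_p(C_{5/8})$. By Sobolev embedding in $x'$, $D_{x'}v(x',\cdot)$ is bounded in $W^2_p(B''_{5/8})$ uniformly in $x'\in B'_{5/8}$. As $p>2=m$, we get
\begin{equation}\label{lip}
|DD_{x'}v|_{0;C_{1/2}}\le N.
\end{equation}
This argument uses only that $m=2$.

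\emph{Case} (c). Let $V=D_iv$, $i\le q$, and $h=V(0,\cdot)$. Since $L_0V=0$, Sobolev embedding in $B_\rho'$ gives, for $\rho\le1/4$,
\[
|L_0''h|^2\le N|DD_{x'}V(0,\cdot)|^2\le N\sum_{k=1}^{q+1}\av{DD^k_{x'}V}_\rho^2.
\]
By \eqref{cacc} we get $G_\rho|L_0''h|^2\le N$, and so $G_\rho|L_0''h|\le N\rho$. Thus, in $B_\rho''$, $h$ is within $N\rho$ of a function annihilated by $L_0''$. Fix $\sigma'\in(\sigma,\alpha_m(\mu))$. Then $\phi(\rho)=\osc_{B''_\rho}h$ satisfies
\[
\phi(\tau\rho)\le N\tau^{\sigma'}\phi(\rho)+N\rho,\qquad 0<\tau\le1/2.
\]
Iterating with a small fixed $\tau$, we obtain $\phi(\rho)\le N\rho^\sigma$. Since $D_{x'}V$ is bounded, $\osc_{C_{2\rho}}V\le N\rho^\sigma$ for $\rho\le1/8$. Now \eqref{cacc} gives $\|DV\|_\rho\le N\rho^{\sigma-1}$.

\emph{Case} (d). Fix $x'\in B'_{1/2}$ and let $h=v(x',\cdot)$. By \eqref{lip}, $|L_0''h|\le N$ in $B''_{1/2}$. Let $\phi(\rho)$ be the distance in $L_\infty(B_\rho'')$ from $h$ to the affine functions, and fix $\sigma'\in(\sigma,\gamma(\mu))$. As above,
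\[
\phi(\tau\rho)\le N\tau^{1+\sigma'}\phi(\rho)+N\rho^2,
\]
so $\phi(\rho)\le N\rho^{1+\sigma}$. The planar version of \eqref{DKr} yields
\[
\Big(\fint_{B_\rho''}|D^2h|^2\Big)^{1/2}\le N\rho^{-2}\phi(2\rho)+N\le N\rho^{\sigma-1}.
\]
We average in $x'$ and use \eqref{lip} for the remaining derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
In this proof $C_1$ is the original cylinder. Normalize $|u|_0+|f|_0+[f]_{x',\delta}\le1$ in $C_1$. Let $d_x=1-\max(|x'|,|x''|)$, and let $\theta\le1/64$ be chosen below. The quantity
\[
M=\sup\big\{d_x^{1+\sigma}\rho^{1-\sigma}\|\cD u\|_{x,\rho}:\ x\in C_1,\ 0<\rho\le\theta d_x\big\}
\]
is finite, because $u$ is smooth. Fix $x_0\in C_1$, and put $d_0=d_{x_0}$ and $R=8\theta d_0$. We have
\[
\|\cD u\|_r\le NMd_0^{-1-\sigma}r^{\sigma-1}\qquad(r\le R),
\]
with $N$ independent of $\theta$. For $r\le\theta d_0$ this is the definition of $M$. For larger $r$ it follows from Lemma~\ref{lem:norm}(ii) with $\rho=\theta d_0/2$. Let $g=L_0u-f(x_0',x'')$. By \eqref{freeze},
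\[
\|g\|_r\le NTr^{\beta-2}\quad(r\le R),\qquad\text{where }\ T=(1+KM)d_0^{-1-\sigma}.
\]

Put $r_j=2^{-j}R$. Let $w_j$ solve $L_0w_j=g$ in $C_{r_j}$ with zero boundary values. Lemma~\ref{lem:dir} gives
\begin{equation}\label{wj}
\sup\av{w_j}_{r_j}+r_j^2\|\cD w_j\|_{r_j/2}\le NTr_j^\beta.
\end{equation}
Set $v_0=u-w_0$ and $v_j=w_{j-1}-w_j$ for $j\ge1$. Then
\begin{equation}\label{dec}
u=v_0+v_1+\dots+v_k+w_k\quad\text{in }C_{r_k}.
\end{equation}
Here $L_0v_0=f(x_0',x'')$, and $L_0v_j=0$ for $j\ge1$. Lemma~\ref{lem:hom} applies to $v_0$ in $C_R$ with $E\le N(1+TR^\beta)$. It applies to $v_j$, $j\ge1$, in $C_{r_j}$ with $E\le NTr_j^\beta$.

Given $\rho\le\theta d_0$, choose $k\ge0$ with $r_k/16<\rho\le r_k/8$. By \eqref{wj} and \eqref{dec},
\[
\rho^{1-\sigma}\|\cD u\|_\rho\le NR^{-1-\sigma}+NT\sum_{j=0}^kr_j^\delta\le NR^{-1-\sigma}+NTR^\delta.
\]
Multiplying by $d_0^{1+\sigma}$ and taking the supremum, we get
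\[
M\le N\theta^{-2}+N\theta^\delta(1+KM).
\]
We fix $\theta$ with $NK\theta^\delta\le1/2$ and conclude that $M\le N$.

Now let $x_0\in C_{3/4}(0)$, so that $T\le N$ and $R\ge2\theta$. Since $\beta<3$, Lemma~\ref{lem:hom} gives
\[
|D^3_{x'}(v_0+\dots+v_k)|\le N\sum_{j=0}^kr_j^{\beta-3}\le Nr_k^{\beta-3}\quad\text{in }C_{r_k/2}.
\]
Let $P_k$ be the second-order Taylor polynomial of $(v_0+\dots+v_k)(\cdot,x_0'')$ at $x_0'$. By \eqref{wj} and \eqref{dec},
\[
\Big(\fint_{B'_{r_k/2}}|u(x',x_0'')-P_k(x')|^2\,dx'\Big)^{1/2}\le Nr_k^\beta\qquad(k\ge0).
\]
For fixed $x_0''\in B''_{1/2}(0)$ this holds at every $x_0'\in B'_{3/4}(0)$. As $\beta$ is not an integer, Campanato's characterization of H\"older spaces \cite{Ca} bounds $u(\cdot,x_0'')$ in $C^\beta(B'_{1/2}(0))$. This is \eqref{PS}.
\end{proof}

\section{The proofs: Optimality}\label{sec:o}

Balls are now centered at the origin unless another center is shown. Put $\sigma=\beta-1-\delta$, and let $\be_1,\dots,\be_d$ be the standard basis. We test \eqref{PS} with the third difference $\Delta_t^3$ of step $t\be_1$. For $x''\in B''_{1/2}$ and $0<t<1/6$,
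\begin{equation}\label{third}
|\Delta_t^3u(0,x'')|\le Nt^\beta|u|_{x',\beta;C_{1/2}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}\,\textup{(i)}]
Let $a''$ be $\mu$-elliptic and $L''=a'':D^2_{x''}$. Let $L''h=0$ and $|h|\le1$, with $a''$ and $h$ smooth in $\overline{B_1''}$. It suffices to bound $[h]_{\sigma;B''_{1/4}}$. For small $\epsilon,r>0$, let $U$ solve
\[
r^{-2}U-L''U=F:=\epsilon r^\delta\chi_{B''_{1/2}}\big(|Dh|-2r^{-1}|DU|\big)_+\ \text{ in }B_1'',\qquad U=0\ \text{ on }\partial B_1''.
\]
Since $0\le F\le\epsilon r^\delta|Dh|$ for any $U$, Schauder's fixed point theorem in $C^1(\overline{B_1''})$ gives a solution. It lies in $W^2_s$ for all $s<\infty$. By the maximum principle, $U\ge0$ and $U$ attains its maximum in $\overline{B''_{1/2}}$.

\emph{Step 1: an upper bound for $U$.} Set
\[
u=x^1h(x'')+U(x'')\cos(x^1/r),\qquad Z=D_{x''}D_1u=Dh-r^{-1}\sin(x^1/r)DU.
\]
On $\{F>0\}$ we have $r^{-1}|DU|<|Dh|/2$, and hence $Z\cdot Dh\ge|Dh|^2/2$. Define
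\[
b_1=\frac{F\cos(x^1/r)}{2\,Z\cdot Dh}\,Dh\ \text{ on }\{F>0\},\qquad b_1=0\ \text{ elsewhere}.
\]
Then $|b_1|\le\epsilon r^\delta$ and $|D_1b_1|\le2\epsilon r^{\delta-1}$, so $[b_1]_{x',\delta}\le2\epsilon$. Moreover,
\[
\Delta_{x'}u+2b_1\cdot D_{x''}D_1u+L''u=-F\cos(x^1/r)+2b_1\cdot Z=0.
\]
We fix $\epsilon\le1/2$ so small that this operator is $\nu$-elliptic and has $[a]_{x',\delta}\le K$. By \eqref{PS} and \eqref{third} with $t=\pi r$, we get $8\max U\le Nr^\beta(1+\max U)$. Hence
\begin{equation}\label{Uup}
\max U\le Nr^\beta\quad\text{for }r\le r_0,
\end{equation}
where $N$ and $r_0\le1/8$ do not depend on $h$ or $a''$.

\emph{Step 2: $U$ controls the oscillation of $h$.} Let $y\in B''_{1/4}$. By the Krylov--Safonov estimate there is $\theta=\theta(m,\mu)\in(0,1)$ such that $\osc_{B''_{\theta r}(y)}h\le\frac12\osc_{B_r''(y)}h$. Put
\[
\cN w=r^{-2}w-L''w+r^{-1}|Dw|.
\]
The equation for $U$ gives $\cN U\ge\epsilon r^\delta|Dh|$ in $B''_{1/2}$. For large $\lambda=\lambda(m,\mu)$, the function $\psi=e^{-\lambda|x''-y|^2/r^2}-e^{-4\lambda}$ satisfies $\cN\psi\le0$ in $B''_{2r}(y)\setminus B''_{\theta r}(y)$.

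Let $H=h-\sup_{B''_{\theta r}(y)}h$ and $\Omega=\{H>0\}\cap B_{2r}''(y)$. The set $\Omega$ does not meet $B''_{\theta r}(y)$. Since $L''H=0$,
\[
\cN(\psi H)\le H\cN\psi+Nr^{-1}|Dh|\le N_1r^{-1}|Dh|\quad\text{in }\Omega.
\]
Thus $W=\epsilon N_1^{-1}r^{1+\delta}\psi H$ satisfies $\cN W\le\cN U$ in $\Omega$ and $W=0\le U$ on $\partial\Omega$. The maximum principle gives $W\le U$ in $\Omega$. By \eqref{Uup}, $H\le Nr^\sigma$ in $B_r''(y)$. The same argument applies to $-h$, with the same $U$. Therefore
\[
\osc_{B_r''(y)}h\le\osc_{B_{\theta r}''(y)}h+Nr^\sigma\le\tfrac12\osc_{B_r''(y)}h+Nr^\sigma.
\]
This gives $[h]_{\sigma;B''_{1/4}}\le N$, and so $\sigma\le\alpha_m(\mu)$.
\end{proof}

For part (ii) we use a local perturbation. Fix $\zeta\in C_c^\infty(C_1)$ with $\zeta(0)=1$. Let $S$ be a constant symmetric matrix with $|S|\le1$ that vanishes outside the $x''$-block. Suppose that $h=h(x'')$ is smooth and $S:D^2h\ge H>0$ in $B_\rho''(y)$, where $\rho\le1$. Put
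\begin{equation}\label{bump}
w=\epsilon H\rho^{2+\delta}\zeta\Big(\frac{x'}\rho,\frac{x''-y}\rho\Big),\qquad \Gamma=-\frac{\Delta w}{S:D^2(h+w)}\,S.
\end{equation}
For small $\epsilon=\epsilon(d)$ the denominator is at least $H/2$ in $C_\rho(0,y)$. We extend $\Gamma$ by zero outside this cylinder. Then
\begin{equation}\label{bump2}
(I+\Gamma):D^2(h+w)=\Delta h,\qquad |\Gamma|+\rho|D_{x'}\Gamma|\le N\epsilon\rho^\delta,
\end{equation}
and $|\Delta^3_\rho(h+w)(0,y)|=\epsilon H\rho^{2+\delta}$. In particular, $[\Gamma]_{x',\delta}\le N\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm2}\,\textup{(ii)}]
Call $(a'',h)$ admissible if both are smooth in $\overline{B_1''}$, $a''$ is $\mu$-elliptic, $a'':D^2h=0$, and $|h|\le1$.

Suppose in addition that $a''=I$ and $S:D^2h\ge H$ in $B_\rho''(y)\subset B''_{1/4}$. By \eqref{bump2}, $h+w$ solves the homogeneous equation with coefficients $\operatorname{diag}(I,a'')+\Gamma$. These satisfy our hypotheses for a small fixed $\epsilon$, because $\mu<1$. Now \eqref{PS} and \eqref{third} give $\epsilon H\rho^{2+\delta}\le N\rho^\beta(1+\epsilon H\rho^{2+\delta})$. Hence, for some $r_0\le1/8$,
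\begin{equation}\label{Hup}
H\le N\rho^{\sigma-1}\quad\text{if }\rho\le r_0.
\end{equation}

Let $\omega(r)$ be the supremum of $(\fint_{B_r''}|D^2h|^2)^{1/2}$ over all admissible pairs. By \eqref{DKr}, $\omega(r)\le N/r$ for $r\le1/2$. Take an admissible pair, $r\le r_0$, and $\eta\in(0,1/4)$. Choose $\chi\in C_c^\infty(B_r'')$ with $0\le\chi\le1$ and $\chi=1$ on $B''_{(1-\eta)r}$. Put $\tilde a=\chi I+(1-\chi)a''$, and solve $\tilde a:D^2\tilde h=0$ with $\tilde h=h$ on $\partial B_1''$. The pair $(\tilde a,\tilde h)$ is admissible.

We use Bernstein's inequality: $\|D^2z\|_{L_2}\le N(\mu)\|a'':D^2z\|_{L_2}$ in a disc on whose boundary $z$ vanishes; see \cite{Ta}. Since $a'':D^2(h-\tilde h)=(\tilde a-a''):D^2\tilde h$ is supported in $B_r''$, it gives
\begin{equation}\label{repl}
\|D^2h\|_{L_2(B_r'')}\le N\|D^2\tilde h\|_{L_2(B_r'')}.
\end{equation}
Apply \eqref{DKr} to $\tilde h$ minus an affine function and use the Sobolev--Poincar\'e inequality. This gives $(\fint_{B_r''}|D^2\tilde h|^p)^{1/p}\le N\omega(2r)$. By H\"older's inequality,
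\begin{equation}\label{annulus}
r^{-1}\|D^2\tilde h\|_{L_2(B_r''\setminus B''_{(1-2\eta)r})}\le N\eta^{1/2-1/p}\omega(2r).
\end{equation}

Next let $y\in B''_{(1-2\eta)r}$ and $2H=|D^2\tilde h(y)|$. Since $\tilde h$ is harmonic in $B''_{\eta r}(y)$, we have $|D^3\tilde h|\le N(\eta)r^{-1}\omega(2r)$ in $B''_{\eta r/2}(y)$. If $H>\eta\,\omega(2r)$, then $S=D^2\tilde h(y)/(2H)$ satisfies $S:D^2\tilde h\ge H$ in $B_\rho''(y)$ with $\rho=c(\eta)r$, and \eqref{Hup} applies. In either case
\[
H\le\eta\,\omega(2r)+N(\eta)r^{\sigma-1}.
\]
Together with \eqref{repl} and \eqref{annulus}, this yields
\[
\omega(r)\le N\eta^{1/2-1/p}\omega(2r)+N(\eta)r^{\sigma-1},
\]
where the first constant does not depend on $\eta$. Fix $\eta$ with $N\eta^{1/2-1/p}\le1/2$ and iterate to get $\omega(r)\le Nr^{\sigma-1}$. By translation and scaling, the same bound holds at every center in $B''_{3/4}$. Morrey's lemma gives $[Dh]_{\sigma;B''_{1/2}}\le N$, so $\sigma\le\gamma(\mu)$.
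\end{proof}

\begin{example}\label{ex}
Let $m\ge2$ and $s^2=(x^{d-1})^2+(x^d)^2$. As in \cite[Sect.~5]{DK1}, take $h=x^{d-1}x^d(-\ln s^2)^{1/2}$ near $s=0$, cut off smoothly. Then $\Delta h$ is continuous, $D_{d-1,d}h=(-\ln s^2)^{1/2}+o(1)$, and $|D^3h|\le N/s$.

For all large $k$, form $w_k$ and $\Gamma_k$ by \eqref{bump} with $\rho=4^{-k}$, $y=2\rho\be_d$, $H=\sqrt k$, and $S:D^2=D_{d-1,d}$. The supports are disjoint, and now $|D\Gamma_k|\le N\epsilon\rho^{\delta-1}$ in all variables. Hence $a=I+\sum\Gamma_k$ is uniformly elliptic and of class $C^\delta$. The function $u=h+\sum w_k$ lies in every Sobolev space $W^2_l(C_1)$, $l<\infty$, and $Lu=\Delta h$ is continuous and independent of $x'$. But $\rho^{-2-\delta}|\Delta_\rho^3u(0,y)|=\epsilon\sqrt k$, so $|u|_{x',2+\delta;C_{1/2}}=\infty$.
\end{example}

\section{Equations with three or more rough variables}\label{sec:l}

Let $m\ge3$. A \emph{field} is a smooth map from $\overline C_1$ to the positive definite symmetric $d\times d$ matrices. A \emph{rough direction} is a unit vector $e\in\{0\}\times\bR^m$. We write $A[e]=Ae\cdot e$. Let $\cF=\cF(\nu_*,k,\epsilon)$ be the smallest family of fields with the following properties.
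\begin{enumerate}
\item[(F1)] It contains every $\nu_*$-elliptic field $A$ with $|D^j_{x'}A|\le\epsilon$ for $1\le j\le k$.
\item[(F2)] It is closed under multiplication by smooth positive functions on $\overline C_1$.
\item[(F3)] If $P,Q\in\cF$ and $P[e]/Q[e]$ is constant for some rough direction $e$, then $P+Q\in\cF$.
\end{enumerate}
Rule (F3) describes the effective operator of thin layers of $P$ and $Q$ orthogonal to $e$. The layers do not depend on $x'$. We first show that members of $\cF$ can be replaced by layered fields from (F1). We then show that $\cF$ contains every $\nu$-elliptic field.

\begin{lemma}\label{lem:lam}
For each $A\in\cF$ there is a constant $N_A$ with the following property. Let $\omega\subset B_1''$ be open, $\Omega=B_1'\times\omega$, $u\in W^2_d(C_1)$, and $\eta>0$. Then there are $z\in W^2_\infty(C_1)$ with compact support in $\Omega$ and a matrix-valued function $a$ on $\Omega$ such that
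\[
|z|_0\le\eta,\qquad \|a:D^2(u+z)\|_{L_d(\Omega)}\le N_A\|A:D^2u\|_{L_d(\Omega)}+\eta.
\]
Moreover, $\omega$ has a finite measurable partition $\{E_i\}$ such that $a$ agrees on each $B_1'\times E_i$ with a field from \textup{(F1)}.
\end{lemma}

\begin{proof}
Fields from (F1) have this property with $z=0$, and (F2) clearly preserves it. Suppose that $P$ and $Q$ have it, and that $A=P+Q$ is as in (F3). Then $\theta=P[e]/A[e]\in(0,1)$ is constant. The fields $P_1=P/\theta$ and $P_2=Q/(1-\theta)$ have the property, and
\[
A=\theta P_1+(1-\theta)P_2,\qquad P_1[e]=P_2[e]=A[e].
\]
Let $\phi\in W^2_\infty(\bR)$ be $1$-periodic, with $\phi''=1-\theta$ on $I_1=(0,\theta)$ and $\phi''=-\theta$ on $I_2=(\theta,1)$. For $s>0$, put
\[
\omega_i=\{x''\in\omega:\ e\cdot x/s\in I_i+\mathbb Z\},\qquad\Omega_i=B_1'\times\omega_i.
\]
With $c=\big((P_2-P_1):D^2u\big)/A[e]\in L_d$, direct substitution gives
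\[
P_i:\big(D^2u+c\,\phi''(e\cdot x/s)\,e\otimes e\big)=A:D^2u\quad\text{in }\Omega_i,\ i=1,2.
\]
Choose $\tilde c\in C_c^\infty(\Omega)$ close to $c$ in $L_d(\Omega)$, and let $z_0=s^2\tilde c(x)\phi(e\cdot x/s)$. Then $z_0=O(s^2)$ and $D^2z_0=\tilde c\,\phi''e\otimes e+O(s)$. By choosing first $\tilde c$ and then $s$, we can make $|z_0|_0$ and
\[
\|P_i:D^2(u+z_0)-A:D^2u\|_{L_d(\Omega_i)},\qquad i=1,2,
\]
as small as we wish. Now apply the property of $P_i$ to $u+z_0$ on $\omega_i$, obtaining $z_i$ and $a_i$. The sets $\omega_1$ and $\omega_2$ are open and disjoint, and they cover $\omega$ up to a null set. So we may take $z=z_0+z_1+z_2$, $a=a_i$ on $\Omega_i$, and $N_A=N_{P_1}+N_{P_2}$.
\end{proof}

We record two consequences of the definition of $\cF$. First, by (F2) and (F3),
\begin{equation}\label{pad}
P,Q\in\cF,\quad Q\text{ constant}\quad\Longrightarrow\quad P+P[e]\,Q\in\cF
\end{equation}
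for every rough direction $e$. Second, let $S$ be an invertible matrix that preserves $\bR^q\times\{0\}$. Then $S^T$ preserves $\{0\}\times\bR^m$, so the map $A\mapsto SAS^T$ respects (F2) and (F3). Hence
\begin{equation}\label{conj}
S\,\cF(\nu_*,k,\epsilon)\,S^T\subset\cF(\nu_*/N,k,N\epsilon),\qquad N=N(S).
\end{equation}
If $S$ permutes the coordinates of $x''$, we can take $N=1$.

The next lemma is the main step. The point is that $\nu_*$ does not depend on $k$, on $\epsilon$, or on the derivatives of $c$.

\begin{lemma}\label{lem:amp}
For each $\Lambda>1$ there is $\nu_*=\nu_*(\Lambda)>0$ such that
\[
I+c\,\be_d\otimes\be_d\in\cF(\nu_*,k,\epsilon)
\]
for all $k$, all $\epsilon>0$, and all smooth $c:\overline C_1\to[0,\Lambda-1]$.
\end{lemma}

\begin{proof}
Let $[p_1,p_2,p_3;p_4]$ be the diagonal matrix whose last three diagonal entries are $p_1,p_2,p_3$ and whose other diagonal entries equal $p_4$. The first three slots correspond to rough directions, and $\cF$ is invariant under permuting them. Put
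\[
T_M(t)=[Mt,\,t,\,1;\,t].
\]
Since $T_1(t)=t\big(I+(t^{-1}-1)\be_d\otimes\be_d\big)$, it suffices to prove that $T_1(t)\in\cF$ for every smooth $t:\overline C_1\to[1/\Lambda,\Lambda]$. Let $\ell=\ell(\Lambda)>1$ be a large number chosen in Step 2, and put $\kappa=1/(\ell+1)$ and $J=[1/(2\Lambda),2\Lambda]$. We take $\nu_*$ so small that $T_\ell(t)$, $t\in J$, and the constant matrices in Step 1 are $\nu_*$-elliptic.

\emph{Step 1: one cycle.} Let $M\in\{1,\ell\}$. Suppose that $p_\pm$ are smooth positive functions with $p_++p_-=2$ and $T_\ell(p_\pm)\in\cF$. Put $X=\ell p_++p_-$ and $Y=p_++\ell p_-$, so that $\kappa(X+Y)=2$. By (F3) in the third slot, $\cF$ contains
\[
B_0=[\ell p_+,p_+,1;p_+]+[p_-,\ell p_-,1;p_-]=[X,\,Y,\,\kappa(X+Y);\,\kappa(X+Y)].
\]
Put $X_1=(1+\kappa)X$ and $Y_1=Y+\kappa X$. By \eqref{pad} in the first slot, $\cF$ contains
\begin{align*}
B_1&=B_0+X\,[\kappa,\ \kappa,\ M(1+\kappa)-\kappa+\kappa^2;\ 1+\kappa^2]\\
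&=[X_1,\ Y_1,\ MX_1+\kappa Y_1;\ X_1+\kappa Y_1].
\end{align*}
By \eqref{pad} in the second slot, $\cF$ contains
\[
B_1+Y_1[2\kappa,\ \kappa,\ (2M-1)\kappa;\ \kappa]=(1+\kappa)Y_1\,[t,\,1,\,Mt;\,t],
\]
where
\begin{equation}\label{mob}
t=\frac{X}{Y+\kappa X}+\frac{2\kappa}{1+\kappa}.
\end{equation}
After a permutation and (F2), we conclude that $T_M(t)\in\cF$.

\emph{Step 2: the inverse maps are contractions.} By \eqref{mob}, $t$ is a M\"obius function of $p_+$. As $\ell\to\infty$, its coefficients converge to those of $p_+/(2-p_+)$. Solving \eqref{mob}, we get $p_\pm=\psi_\pm(t)$, where $\psi_\pm$ are M\"obius maps with $\psi_++\psi_-=2$ and
\[
\psi_+(t)\to\frac{2t}{1+t},\qquad\psi_-(t)\to\frac2{1+t}\qquad\text{in }C^1(J).
\]
The two limits map $J$ into its interior. For them, $|t\psi'(t)/\psi(t)|$ equals $1/(1+t)$ and $t/(1+t)$, respectively, and both are less than $1$ on $J$. We can therefore fix $\ell$ and $\lambda<1$ such that
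\[
\psi_\pm(J)\subset J,\qquad|t\psi_\pm'(t)/\psi_\pm(t)|\le\lambda\quad\text{on }J.
\]
For smooth $t:\overline C_1\to J$ and $M\in\{1,\ell\}$, Step 1 now reads
\begin{equation}\label{step}
T_\ell(\psi_+(t)),\ T_\ell(\psi_-(t))\in\cF\quad\Longrightarrow\quad T_M(t)\in\cF.
\end{equation}

\emph{Step 3: iteration.} Let $\Psi$ be any composition of $n$ maps chosen from $\psi_\pm$. Then $\Psi(J)\subset J$ and $|t\Psi'/\Psi|\le\lambda^n$, so $|\Psi'|\le4\Lambda^2\lambda^n$ on $J$. Also, $\Psi$ is a M\"obius map with no pole in $J$. If its pole $t_*$ is finite, then $|\Psi^{(j)}(t)|=j!\,|\Psi'(t)|\,|t-t_*|^{1-j}$. In all cases,
\[
|\Psi^{(j)}|\le j!\,(2\Lambda)^{j-1}\,4\Lambda^2\lambda^n\quad\text{on }[1/\Lambda,\Lambda],\qquad j\ge1.
\]
Fix a smooth $t:\overline C_1\to[1/\Lambda,\Lambda]$. By the chain rule, for large $n$ all $2^n$ fields $T_\ell(\Psi(t(x)))$ satisfy (F1). We apply \eqref{step} with $M=\ell$ through $n-1$ generations, and then once with $M=1$. This gives $T_1(t)\in\cF$.
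\end{proof}

\begin{lemma}\label{lem:all}
There is $\nu_*=\nu_*(d,q,\nu)>0$ such that every $\nu$-elliptic field belongs to $\cF(\nu_*,k,\epsilon)$ for all $k$ and all $\epsilon>0$.
\end{lemma}

\begin{proof}
We use a rank-one decomposition that goes back to Motzkin and Wasow \cite{MW}. Every positive definite matrix is a combination, with positive coefficients, of matrices $\xi\otimes\xi$ that form a basis of the symmetric matrices. This holds for the sum of any such basis, and hence for all positive definite matrices by congruence. After a small perturbation of the vectors, we may assume that each has $\xi''\ne0$. The coefficients are linear functions of the matrix and stay positive nearby. By compactness and a partition of unity, there are vectors $\xi_1,\dots,\xi_n$ with $\xi_i''\neq0$, depending only on $d,q,\nu$, such that every $\nu$-elliptic field has the form
\[
A=\frac\nu2I+\sum_{i=1}^nc_i\,\xi_i\otimes\xi_i,\qquad c_i\ \text{smooth},\quad0\le c_i\le N(d,q,\nu).
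\]

Choose rough directions $e_i\perp\xi_i$. Choose invertible matrices $S_i$ that preserve $\bR^q\times\{0\}$ and satisfy $S_i\be_d=\xi_i$. Fix $\lambda>\max_i|S_i|^2$. By Lemma~\ref{lem:amp} and \eqref{conj}, for suitable $\nu_*$ the family $\cF$ contains $S_iS_i^T+c\,\xi_i\otimes\xi_i$ whenever $0\le c\le\Lambda-1$. The value of this field on $e_i$ is constant. By (F3) we may add the constant field $\lambda I-S_iS_i^T$, and by (F2) we may divide by $\lambda$. Thus, for any given $\Lambda'$, there is $\nu_*=\nu_*(d,q,\nu,\Lambda')$ such that
\begin{equation}\label{rank1}
I+c\,\xi_i\otimes\xi_i\in\cF\quad\text{for all smooth }c\text{ with }0\le c\le\Lambda'.
\end{equation}

Let $\theta=\nu^2/(4n)$ and $A_n=A$. For $i=n,\dots,1$, define
\[
Q_i=\theta A_i[e_i]\,I+c_i\,\xi_i\otimes\xi_i,\qquad A_{i-1}=A_i-Q_i.
\]
By downward induction, $A_i\le A$ and $A_i=t_iI+\sum_{j\le i}c_j\,\xi_j\otimes\xi_j$ with
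\[
t_i\ge\frac\nu2-\frac{(n-i)\theta}\nu\ge\frac\nu4.
\]
In particular, $c_i/(\theta A_i[e_i])\le\Lambda'(d,q,\nu)$. So $Q_i\in\cF$ by \eqref{rank1} and (F2), and $A_0=t_0I\in\cF$. Since $e_i\perp\xi_i$, the ratio $Q_i[e_i]/A_{i-1}[e_i]=\theta/(1-\theta)$ is constant. Rule (F3) now gives $A_1,\dots,A_n\in\cF$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By \eqref{approx} in $C_{3/2}$, we may assume that $A$ and $u$ are smooth in $\overline C_1$. By Lemma~\ref{lem:all}, $A\in\cF(\nu_*,k,\epsilon)$. Lemma~\ref{lem:lam} with $\omega=B_1''$ gives $z$ and a $\nu_*$-elliptic matrix $\hat a$ such that
\[
|z|_0\le\eta,\qquad\|\hat a:D^2(u+z)\|_{L_d(C_1)}\le\eta,\qquad|D^j_{x'}\hat a|\le\epsilon\quad(1\le j\le k).
\]
Extend $\hat a$ by $I$ for $x''\notin B_1''$ and mollify it in $x''$. The resulting matrix $a$ is smooth and $\nu_*$-elliptic, and it obeys the same bounds on $x'$-derivatives. If the mollification is fine enough, then $\|a:D^2(u+z)\|_{L_d(C_1)}\le2\eta$. Solve $a:D^2v=0$ in $C_1$ with $v=u$ on $\partial C_1$. Aleksandrov's estimate gives $|v-u-z|_0\le N(d,\nu_*)\eta$. It remains to take $\eta$ small.
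\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Safonov's theorem (Remark~\ref{rem:zero}), $\alpha_d(\nu)<\beta$ for some $\nu>0$. After translations, rotations, and a fixed dilation, we obtain smooth solutions $h_n$ of $\nu$-elliptic equations in $C_2$ and numbers $t_n\in(0,1/2)$ such that
\[
|h_n|\le1/2,\qquad t_n^{-\beta}|h_n(t_n\be_1)-h_n(0)|\to\infty.
\]
Apply Theorem~\ref{thm3} to $h_n$ with $k=n$ and $\epsilon=\min(t_n,1/n)$.
\end{proof}

\end{document}
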